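\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\U{\mathcal U}
\def\Baire{\mathcal N}
\def\bu{{\bf U}}
\def\htop{h_{\rm top}}

\begin{document}

\title[Entropies of subsets by counting]{A counting proof of the variational principles for topological entropies of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system. Feng and Huang proved that the Bowen entropy and the packing entropy of a non-empty compact set are the suprema of the lower and upper entropies, respectively, of the probability measures on that set. They also proved that both entropies of an analytic set are approximated by those of its compact subsets, assuming $\htop(T)<\infty$ in the Bowen case. We give a short, self-contained proof of all four statements. It uses no weighted covers, no Hahn--Banach theorem and no extensions of the system. It also removes the assumption $\htop(T)<\infty$, which answers a question of Feng and Huang.
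\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

In what follows, a {\it topological dynamical system} (TDS) is a pair $(X,T)$ in which $(X,d)$ is a compact metric space and $T:X\to X$ is continuous. We write $M(X)$ for the space of Borel probability measures on $X$ with the weak-star topology.

The classical variational principle \cite{Goo} identifies the topological entropy $\htop(T)$ of Adler, Konheim and McAndrew \cite{AKM} with the supremum of the entropies of invariant measures. Bowen \cite{Bow} assigned an entropy $\htop^B(T,Z)$ to every set $Z\subseteq X$, on the model of Hausdorff dimension. The counterpart of packing dimension is the packing entropy $\htop^P(T,Z)$. Both are recalled in Sect.~\ref{S-2}. Feng and Huang \cite{FH} found variational principles for these two quantities. The measures involved need not be invariant, and their entropies are defined locally, in the manner of Brin and Katok \cite{BK}.

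For $n\in\N=\{1,2,\ldots\}$ put $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$. The open and closed $d_n$-balls with center $x$ and radius $\epsilon$ are denoted by $B_n(x,\epsilon)$ and $\overline B_n(x,\epsilon)$, and $n$ is called their {\it order}.

\begin{de}[\cite{FH}]
For $\mu\in M(X)$ and $x\in X$ let
\begin{align*}
\underline h_\mu(T,x)&=\lim_{\epsilon\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon)),\\
\overline h_\mu(T,x)&=\lim_{\epsilon\to0}\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon)).
\end{align*}
The limits in $\epsilon$ are increasing limits. The integrals of these two functions with respect to $\mu$ are the {\it lower entropy} $\underline h_\mu(T)$ and the {\it upper entropy} $\overline h_\mu(T)$.
\end{de}

Let $\Baire=\N^\N$, with the product topology. A non-empty subset of $X$ is {\it analytic} if it is the image of a continuous map $\Baire\to X$. Non-empty Borel sets, and in particular non-empty compact sets, are analytic \cite[Theorems 7.9 and 13.7]{Kec}. We prove the following two theorems.

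\begin{thm}\label{thm-B}
Let $(X,T)$ be a TDS.
\begin{itemize}
\item[(i)] For every non-empty compact $K\subseteq X$,
$$\htop^B(T,K)=\sup\{\underline h_\mu(T):\ \mu\in M(X),\ \mu(K)=1\}.$$
\item[(ii)] For every analytic $Z\subseteq X$,
$$\htop^B(T,Z)=\sup\{\htop^B(T,K):\ K\subseteq Z\text{ compact}\}.$$
\end{itemize}
\end{thm}

\begin{thm}\label{thm-P}
Let $(X,T)$ be a TDS.
\begin{itemize}
\item[(i)] For every non-empty compact $K\subseteq X$,
$$\htop^P(T,K)=\sup\{\overline h_\mu(T):\ \mu\in M(X),\ \mu(K)=1\}.$$
\item[(ii)] For every analytic $Z\subseteq X$,
$$\htop^P(T,Z)=\sup\{\htop^P(T,K):\ K\subseteq Z\text{ compact}\}.$$
\end{itemize}
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{FH}, with one difference. There Theorem \ref{thm-B}(ii) is proved when $\htop(T)<\infty$, with a remark extending it to zero mean dimension, and the general case is left open. The finiteness hypothesis is still attached to the theorem in recent applications such as \cite{Mor}, and we know of no earlier proof for an arbitrary TDS.

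\begin{ex}
The shift on $[0,1]^{\mathbb Z}$ has infinite entropy and mean dimension one \cite{LW}, so it satisfies neither hypothesis of \cite{FH}. Theorem \ref{thm-B}(ii) applies to all of its analytic subsets.
\end{ex}

In \cite{FH}, Theorem \ref{thm-B}(i) is obtained by introducing a weighted entropy, comparing it with $\htop^B$, and applying the Hahn--Banach argument of Howroyd \cite{How}. Weighted covers remain the tool in later generalizations such as \cite{CM,XCZ}; in \cite{XCZ} the comparison is made with maximal separated sets. For Theorem \ref{thm-B}(ii), Feng and Huang prove an increasing sets lemma in zero-dimensional systems. They transfer the result by means of the principal extensions of Boyle and Downarowicz \cite{BD} and variational principles for conditional entropy, and this is where finite entropy is needed. Their proof of Theorem \ref{thm-P} adapts the construction of Joyce and Preiss \cite{JP}, and keeps track of packings by balls of different orders and of the masses of a sequence of approximating measures.

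Our simplification comes from the fact that the theorems concern only critical exponents. We can therefore discard the sums $\sum_i e^{-sn_i}$ and ask only that a cover have at most $e^{sn}$ members of each order $n$. For this condition the increasing sets lemma, with an arbitrarily small loss in $s$, is a diagonal argument valid in every TDS (Lemma \ref{lem-inc}). A Frostman measure is a limit of uniform measures on largest non-concentrated finite sets (Lemma \ref{lem-fro}). For packing entropy it is enough to divide mass equally along a tree of separated sets. In each case a single construction gives both (i) and (ii).

Several ingredients have well-known antecedents. Counting a cover scale by scale is familiar from discretized geometric measure theory; see Katz and Tao \cite{KT}. Lemma \ref{lem-fro} is a dynamical analogue of the discrete Frostman lemma of F\"assler and Orponen \cite[Proposition A.1]{FO}, which they prove with dyadic cubes. Taking limits of covers is a classical approach to increasing sets lemmas; see Davies \cite{Dav70}. The selection of a compact subset in Proposition \ref{pro-B} is the argument of Davies \cite{Dav52} and Choquet \cite{Cho}, also used in \cite{FH}. Sect.~\ref{S-4} combines Tricot's description of packing dimension through box dimension \cite{Tri} with a reduced form of the Cantor constructions in \cite{Haa,JP,FH}. Proposition \ref{pro-up} is a standard estimate (cf.\ \cite{MW,FH}). No result of these papers is used in the proofs.

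Sect.~\ref{S-2} contains the definitions and the upper bounds for the entropies of measures. Theorem \ref{thm-B} is proved in Sect.~\ref{S-3} and Theorem \ref{thm-P} in Sect.~\ref{S-4}.

\section{Entropies of subsets}\label{S-2}

We use the definitions of \cite{FH}. Both entropies are non-negative and monotone in the set.

\subsection{Bowen's topological entropy}
Let $\U$ be a finite open cover of $X$, and let $\W_n(\U)$ be the finite set of strings $\bu=U_1\ldots U_n$ of members of $\U$. Put
$$X(\bu)=\bigcap_{j=1}^nT^{-(j-1)}U_j,\qquad X(\Lambda)=\bigcup_{\bu\in\Lambda}X(\bu)\quad\text{for }\Lambda\subseteq\W_n(\U).$$
For $Z\subseteq X$, $s>0$ and $N\in\N$, let
$$\M^s_N(\U,Z)=\inf\Big\{\sum_{n\ge N}\#\Lambda_n\,e^{-sn}:\ \Lambda_n\subseteq\W_n(\U),\ Z\subseteq\bigcup_{n\ge N}X(\Lambda_n)\Big\}.$$
As $N\to\infty$ this increases to a limit $\M^s(\U,Z)$. Define
$$\htop^B(T,\U,Z)=\inf\{s>0:\ \M^s(\U,Z)=0\},\qquad \htop^B(T,Z)=\sup_\U\htop^B(T,\U,Z).$$

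\subsection{Packing topological entropy}
For $s,\epsilon>0$ and $N\in\N$, let $P^s_{N,\epsilon}(Z)$ be the supremum of $\sum_ie^{-sn_i}$ over all finite or countable disjoint families $\{\overline B_{n_i}(x_i,\epsilon)\}$ with $x_i\in Z$ and $n_i\ge N$. As $N\to\infty$ this decreases to a limit $P^s_\epsilon(Z)$. Define
\begin{gather*}
\mathcal P^s_\epsilon(Z)=\inf\Big\{\sum_{i=1}^\infty P^s_\epsilon(Z_i):\ Z\subseteq\bigcup_{i=1}^\infty Z_i\Big\},\\
\htop^P(T,Z,\epsilon)=\inf\{s>0:\ \mathcal P^s_\epsilon(Z)=0\}.
\end{gather*}
As $\epsilon\to0$, the last quantity increases to a limit, which is $\htop^P(T,Z)$.

A set is {\it $(n,\epsilon)$-separated} if its distinct points are at $d_n$-distance greater than $\epsilon$. Let $r_n(E,\epsilon)$ be the largest cardinality of such a subset of $E$. The closed balls of order $n$ and radius $\epsilon$ about the points of an $(n,2\epsilon)$-separated set are disjoint. In the other direction, disjoint closed balls of order $k$ and radius $\epsilon$ have $(k,\epsilon)$-separated centers. Hence
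\begin{equation}\label{e-sep}
r_n(E,2\epsilon)\,e^{-sn}\le P^s_{n,\epsilon}(E)\le\sum_{k\ge n}r_k(E,\epsilon)\,e^{-sk}.
\end{equation}

\subsection{Upper bounds for the entropies of measures}

\begin{pro}\label{pro-up}
If $Z\subseteq X$ is Borel, $\mu\in M(X)$ and $\mu(Z)=1$, then
$$\underline h_\mu(T)\le\htop^B(T,Z)\quad\text{and}\quad\overline h_\mu(T)\le\htop^P(T,Z).$$
\end{pro}

\begin{proof}
Let $0<s<t$ and $\epsilon>0$. Suppose that, for all large $n$, the set $A_n$ is a union of at most $e^{sn}$ Borel pieces of $d_n$-diameter less than $\epsilon$. The pieces of measure at most $e^{-tn}$ have total measure at most $e^{(s-t)n}$, and a piece containing $x$ lies in $B_n(x,\epsilon)$. By the Borel--Cantelli lemma, for $\mu$-a.e.\ $x$,
\begin{equation}\label{e-BC}
\mu(B_n(x,\epsilon))>e^{-tn}\quad\text{for all large $n$ such that }x\in A_n.
\end{equation}

Suppose that $s>\htop^B(T,Z)$, and take $\U$ with members of diameter less than $\epsilon$. For every $j\in\N$ we have $\M^s_j(\U,Z)=0$, so we can choose a cover in the definition of $\M^s_j(\U,Z)$ whose sum is less than $2^{-j}$. Let $\Lambda_n$ consist of the strings of length $n$ that occur in at least one of these covers. Then $\#\Lambda_n\le e^{sn}$, and each point of $Z$ lies in $A_n:=X(\Lambda_n)$ for infinitely many $n$. By \eqref{e-BC}, $\liminf_n-\frac1n\log\mu(B_n(x,\epsilon))\le t$ almost everywhere.

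Suppose instead that $s>\htop^P(T,Z)$. Then $Z$ is covered by countably many sets $E$ with $P^s_{\epsilon/5}(E)<1$. For such an $E$ and all large $n$, \eqref{e-sep} gives $r_n(E,2\epsilon/5)\le e^{sn}$. The closed balls of order $n$ and radius $2\epsilon/5$ about a largest $(n,2\epsilon/5)$-separated subset of $E$ cover $E$. Take their union as $A_n$. By \eqref{e-BC}, $\limsup_n-\frac1n\log\mu(B_n(x,\epsilon))\le t$ almost everywhere on each $E$, and hence almost everywhere.

In both cases let $\epsilon\to0$ along a sequence and integrate. Then let $s$ and $t$ decrease to the entropy of $Z$.
\end{proof}

\section{The variational principle for Bowen's entropy}\label{S-3}

\subsection{Small sets and increasing unions}
In this subsection and the next, $N\in\N$ and a finite open cover $\U$ of $X$ are fixed.

\begin{de}\label{de-small}
Let $s>0$. A set $E\subseteq X$ is {\it $s$-small} if there are $\Lambda_n\subseteq\W_n(\U)$, $n\ge N$, such that
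$$\#\Lambda_n\le e^{sn}\ \text{ for all }n\ge N\qquad\text{and}\qquad E\subseteq\bigcup_{n\ge N}X(\Lambda_n).$$
\end{de}

\begin{lem}\label{lem-inc}
If $E_1\subseteq E_2\subseteq\cdots$ are $s$-small and $t>s$, then $\bigcup_kE_k$ is $t$-small.
\end{lem}

\begin{proof}
Let $(\Lambda^k_n)_{n\ge N}$ be as in Definition \ref{de-small} for $E_k$. Passing to a subsequence of $(E_k)$ does not change the union. Each $\W_n(\U)$ is finite, so by a diagonal argument we may assume that, for every $n$, the sequence $(\Lambda^k_n)_k$ is eventually equal to some $\Lambda_n$.

Put $m_n=\lfloor e^{(t-s)n}\rfloor\ge1$. For each $k$, only finitely many $n$ satisfy $m_n\le k$. Passing to a further subsequence, with the $k$-th term chosen late enough, we may therefore assume that
$$\Lambda^k_n=\Lambda_n\quad\text{whenever }k\ge m_n.$$
Then $\bigcup_k\Lambda^k_n=\Lambda^1_n\cup\cdots\cup\Lambda^{m_n}_n$ has at most $m_ne^{sn}\le e^{tn}$ elements. These families, for $n\ge N$, together cover every $E_k$.
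\end{proof}

\subsection{A finite Frostman lemma}
By the Lebesgue number lemma we can fix $\epsilon>0$ such that every open $d$-ball of radius $3\epsilon$ lies in a member of $\U$. Then every ball $B_n(x,3\epsilon)$ lies in $X(\bu)$ for some $\bu\in\W_n(\U)$.

\begin{lem}\label{lem-fro}
Suppose that $E\subseteq X$ is not $s$-small, and let $p\ge N$ be an integer. Then there is $\nu\in M(X)$, carried by a finite subset of $E$, such that
$$\nu(B_n(x,\epsilon))\le2e^{-sn}\qquad(x\in X,\ N\le n\le p).$$
\end{lem}

\begin{proof}
For $N\le n\le p$ put $q_n=\lfloor e^{s(p-n)}\rfloor$, so that $q_n\ge\frac12e^{s(p-n)}$ and $q_p=1$. Consider the sets $F\subseteq E$ satisfying
\begin{equation}\label{e-quota}
\#\big(F\cap B_n(x,\epsilon)\big)\le q_n\qquad(x\in X,\ N\le n\le p).
\end{equation}
The empty set is one of them. Their cardinalities are bounded, because finitely many balls $B_p(x,\epsilon)$ cover $X$. Fix such an $F$ of largest cardinality, and call a ball {\it full} if it gives equality in \eqref{e-quota}.

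The full balls cover $E$. Indeed, a point $y\in F$ lies in the full ball $B_p(y,\epsilon)$, and a point of $E\setminus F$ lying in no full ball could be added to $F$.

For each $n$, take a maximal disjoint family of full balls of order $n$. It has at most $\#F/q_n\le 2\,\#F\,e^{s(n-p)}$ members. Every full ball of order $n$ meets one of these members, and so lies in the ball concentric with that member and of radius $3\epsilon$. Thus there are $\Lambda_n\subseteq\W_n(\U)$ with
$$\#\Lambda_n\le 2\,\#F\,e^{-sp}\,e^{sn}\qquad\text{and}\qquad E\subseteq\bigcup_{n=N}^pX(\Lambda_n).$$
Since $E$ is not $s$-small, we must have $\#F>\frac12e^{sp}$. By \eqref{e-quota}, the uniform probability measure $\nu$ on $F$ satisfies $\nu(B_n(x,\epsilon))\le q_n/\#F\le2e^{-sn}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-B}}

\begin{pro}\label{pro-B}
Let $Z\subseteq X$ be analytic and $0<s<\htop^B(T,Z)$. Then there are a compact set $K\subseteq Z$, a measure $\mu\in M(X)$ with $\mu(K)=1$, and $\epsilon>0$, $N\in\N$ such that
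$$\mu(B_n(x,\epsilon))\le2e^{-sn}\qquad(x\in X,\ n\ge N).$$
In particular, $\underline h_\mu(T)\ge s$.
\end{pro}

\begin{proof}
Choose $\U$, $s_0$ and $t$ with $s<s_0<t<\htop^B(T,\U,Z)$. Since $\M^t(\U,Z)>0$, we can fix $N$ with $\M^t_N(\U,Z)>\sum_{n\ge N}e^{(s_0-t)n}$. For these $\U$ and $N$, the set $Z$ is not $s_0$-small. Take $\epsilon$ as in Lemma \ref{lem-fro}, and fix numbers $s_0>s_1>s_2>\cdots>s$.

Let $\phi:\Baire\to Z$ be a continuous surjection. We choose $a_1,a_2,\ldots\in\N$ so that, for every $p\ge0$, the set
$$Z_p=\phi\big(\{\sigma\in\Baire:\ \sigma_i\le a_i\text{ for }1\le i\le p\}\big)$$
is not $s_p$-small. This holds for $Z_0=Z$. Once $a_1,\ldots,a_{p-1}$ are chosen, the candidates for $Z_p$ increase to $Z_{p-1}$ as $a_p\to\infty$. By Lemma \ref{lem-inc} they cannot all be $s_p$-small, so $a_p$ can be chosen. In particular, no $Z_p$ is $s$-small.

The compact set $K=\bigcap_p\overline{Z_p}$ lies in $Z$. Indeed, if $x\in K$, there are $\sigma^p\in\Baire$ with $\sigma^p_i\le a_i$ for $i\le p$ and $\phi(\sigma^p)\to x$. Each coordinate of $\sigma^p$ is bounded in $p$, so a subsequence converges to some $\sigma\in\Baire$, and $x=\phi(\sigma)$.

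For $p\ge N$, apply Lemma \ref{lem-fro} to $Z_p$ and $p$ to get a measure $\nu_p$. Let $\mu$ be a weak-star limit point of $(\nu_p)$. Each closed set $\overline{Z_j}$ has full $\nu_p$-measure for all large $p$, so $\mu(\overline{Z_j})=1$, and hence $\mu(K)=1$. Each open set $B_n(x,\epsilon)$ with $n\ge N$ has $\nu_p$-measure at most $2e^{-sn}$ for all $p\ge n$, so the same bound holds for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
For analytic $Z$ we have
\begin{equation}\label{e-chain}
\begin{split}
\htop^B(T,Z)&\le\sup\{\underline h_\mu(T):\ \mu(K)=1\text{ for some compact }K\subseteq Z\}\\
&\le\sup\{\htop^B(T,K):\ K\subseteq Z\text{ compact}\}\le\htop^B(T,Z).
\end{split}
\end{equation}
The first inequality follows from Proposition \ref{pro-B}; if $\htop^B(T,Z)=0$, any point mass on $Z$ gives it. The second follows from Proposition \ref{pro-up}, and the third from monotonicity. So equality holds throughout. This gives (ii), and the case of compact $Z$ gives (i).
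\end{proof}

\section{The variational principle for packing entropy}\label{S-4}

Fix $s,\epsilon>0$. Call $E\subseteq X$ {\it thin} if $r_n(E,\epsilon)\le e^{sn}$ for all large $n$, and {\it $\sigma$-thin} if it is covered by countably many thin sets. By \eqref{e-sep}, a thin set has $P^t_\epsilon(E)=0$ for every $t>s$. Hence
\begin{equation}\label{e-thin}
\htop^P(T,E,\epsilon)\le s\quad\text{for every $\sigma$-thin set }E.
\end{equation}

Let $\phi:\Baire\to X$ be continuous. A {\it word} is a finite sequence $w$ of natural numbers, and $[w]$ is the set of elements of $\Baire$ that begin with $w$. Call $w$ {\it good} if $\phi([w])$ is not $\sigma$-thin.

\begin{lem}\label{lem-split}
Let $w$ be good. For arbitrarily large $n$ there are $m>e^{sn}$ good words $w^1,\ldots,w^m$, each properly extending $w$, such that
$$d_n(x,y)>\epsilon\quad\text{whenever }x\in\phi([w^i]),\ y\in\phi([w^j]),\ i\ne j.$$
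\end{lem}

\begin{proof}
Let $G$ be the set of points of $[w]$ all of whose initial segments are good. There are only countably many words, so $\phi([w]\setminus G)$ is $\sigma$-thin. Since $w$ is good, $\phi(G)$ is not thin. Thus for arbitrarily large $n$ there are $m>e^{sn}$ points of $G$ whose images are at mutual $d_n$-distances greater than $\epsilon$. By the continuity of $\phi$ and $d_n$, sufficiently long initial segments of these points have the required property.
\end{proof}

\begin{pro}\label{pro-P}
Let $Z\subseteq X$ be analytic and $0<s<\htop^P(T,Z)$. Then there are a compact set $K\subseteq Z$, a measure $\mu\in M(X)$ with $\mu(K)=1$, and $\epsilon>0$ such that, for every $x\in K$,
$$\mu(B_n(x,\epsilon))\le e^{-sn}\quad\text{for infinitely many }n.$$
In particular, $\overline h_\mu(T)\ge s$.
\end{pro}

\begin{proof}
Choose $\epsilon$ with $s<\htop^P(T,Z,\epsilon)$ and a continuous surjection $\phi:\Baire\to Z$. By \eqref{e-thin}, the empty word is good. Take it as the root of a tree of good words, in which the children of a vertex $w$ are the words given by Lemma \ref{lem-split}. We choose the integer $n=n(w)$ of that lemma larger than the one used for the parent of $w$, if there is a parent. Distinct children of a vertex have disjoint cylinders, because the images of these cylinders are disjoint.

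Each infinite branch of the tree determines a point of $\Baire$. Let $C$ be the set of these points, that is, of the points which begin with a word from every generation. Generation $p$ consists of finitely many words, each of length at least $p$. So $C$ is closed and each coordinate is bounded on $C$, which means that $C$ is compact. Let $\nu$ be the probability measure on $C$ that divides the mass of each vertex equally among its children. Put $K=\phi(C)$ and $\mu=\nu\circ\phi^{-1}$.

Let $x=\phi(\sigma)$ with $\sigma\in C$, and let $w_0,w_1,\ldots$ be the branch of $\sigma$. The integers $n_p=n(w_p)$ increase strictly. If $\tau\in C\setminus[w_{p+1}]$, then for some $j\le p$ the points $\sigma$ and $\tau$ begin with different children of $w_j$, and so
$$d_{n_p}(x,\phi(\tau))\ge d_{n_j}(x,\phi(\tau))>\epsilon.$$
Since $w_p$ has more than $e^{sn_p}$ children, it follows that
$$\mu(B_{n_p}(x,\epsilon))\le\nu(C\cap[w_{p+1}])\le e^{-sn_p}\quad\text{for every }p.\qedhere$$
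\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-P}]
By Propositions \ref{pro-P} and \ref{pro-up}, the inequalities \eqref{e-chain} hold with $\htop^P$ and $\overline h_\mu$ in place of $\htop^B$ and $\underline h_\mu$. As before, this gives (ii), and the case of compact $Z$ gives (i).
\end{proof}

\begin{rem}
By Propositions \ref{pro-up}, \ref{pro-B} and \ref{pro-P}, part (i) of each theorem holds with any non-empty Borel set in place of $K$. It also holds for an analytic set $Z$, if $\mu(Z)=1$ is taken to mean that $Z$ contains a Borel set of full measure.
\end{rem}

\section{Notation}

\begin{center}
\begin{footnotesize}
\begin{tabular}{p{1.7in}p{3in}}
\hline
$d_n$, $B_n(x,\epsilon)$, $\overline B_n(x,\epsilon)$ & Bowen metric and its balls (Sect.~\ref{S-1})\\
$\underline h_\mu(T)$, $\overline h_\mu(T)$ & Lower and upper entropy of $\mu$ (Sect.~\ref{S-1})\\
$\W_n(\U)$, $X(\bu)$, $X(\Lambda)$ & Strings and the sets they define (Sect.~\ref{S-2})\\
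$\M^s_N$, $\M^s$, $\htop^B$ & Covering sums and Bowen's entropy (Sect.~\ref{S-2})\\
$P^s_{N,\epsilon}$, $P^s_\epsilon$, $\mathcal P^s_\epsilon$, $\htop^P$ & Packing sums and packing entropy (Sect.~\ref{S-2})\\
$r_n(E,\epsilon)$ & Largest size of a separated subset (Sect.~\ref{S-2})\\
$\Baire$, $[w]$ & The space $\N^\N$ and its cylinders (Sects.~\ref{S-1}, \ref{S-4})\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}

\end{document}
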